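\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{cite}

\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\len}{\mathrm{len}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\title{Localization and transport of vacancies in the triangular lattice dimer model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\sloppy
\begin{abstract}
Dimers on the triangular lattice that can be translated but not rotated were studied numerically by Jeng, Bowick, Krauth, Schwarz and Xing in~\cite{JBKSX08}. They observed that a single vacancy is exponentially localized, that clusters of vacancies can escape to infinity, and that at low vacancy density the dimers move subdiffusively. We prove the first statement, we prove the second one for large clusters, and we show that the third one does not persist at large times. At every positive vacancy density, every finite rearrangement that preserves the number of dimers of each orientation can be realized, and a tagged dimer converges to a non-degenerate Brownian motion.
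\end{abstract}

\section{Introduction}\label{SectIntro}
The subject of this paper is a \emph{kinetically constrained} dynamics for dimers on the triangular lattice, proposed in~\cite{JBKSX08} as a model for rearrangements in dense anisotropic granular or glassy media. A dimer may be translated by one lattice step if this creates no overlap, but it never changes its orientation. A fully packed configuration is jammed, so that all motion is due to the uncovered sites, called \emph{vacancies} or \emph{monomers}. The equilibrium is well understood: correlations are short ranged at full packing~\cite{FMS02}, and there is no phase transition at positive vacancy density~\cite{HL72,vdB99}. The question is how far the vacancies can travel, and whether they transport the dimers over large distances.

For the square lattice, the motion of one vacancy was analyzed in~\cite{BBGJ07,PPR08} through an extension of Temperley's bijection. There the size of the accessible region is predicted to have a power law tail. Related questions have been studied for point particles, in particular for the Kob--Andersen model~\cite{KA93}, where simulations suggested a \emph{jamming transition} below full packing. Toninelli, Biroli and Fisher~\cite{TBF05} showed that there is no such transition, and Blondel and Toninelli~\cite{BT18} proved that a tagged particle is diffusive at every density. In that model the constraint is put into the jump rates and the equilibrium measure is a product measure. For dimers the constraint comes from the shape of the particles, and it also restricts the equilibrium configurations.

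For the triangular lattice, Jeng et al.~\cite{JBKSX08} noticed that the sites which a single vacancy can reach form a tree. Their simulations, supported by an approximation on the Cayley tree, show an exponential tail for its size. They also found that clusters of two, three or four vacancies escape to infinity with positive probability, and that at low vacancy density the mean square displacement of a dimer grows like $t^\beta$ with $\beta\approx 0.47$. To our knowledge, the exponential tail, the existence of an escaping cluster of any size, and the large time behavior at positive density have not been established rigorously.

We prove the exponential localization of one vacancy in Theorem~\ref{ThmSingle} and the escape of large finite clusters in Theorem~\ref{ThmCluster}. At positive density we show that there is no jamming transition and that the exponent at large times is $\beta=1$; see Theorems~\ref{ThmIrreducible} and~\ref{ThmDiffusion}. The escape of clusters of only two, three or four vacancies is not proved here and remains open.

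For one vacancy we follow backwards the chain of dimers along which it would have to slide, as in~\cite{BBGJ07}, and show that at regular intervals this chain has a chance to close up. The other results rest on a combinatorial statement, Proposition~\ref{PropSorting}: starting from an empty rectangle of area of order $R$, the dimers of an $R\times R$ box can be sorted according to their orientation. This plays the role of the frameable configurations of~\cite{TBF05}. For the tagged dimer we then use the variational formula of Spohn~\cite{Spo90} and, following the strategy of~\cite{BT18}, a comparison with a random walk on a percolation cluster.

\section{Model and results}\label{SectModel}

\subsection{The dynamics}
We represent the triangular lattice as $\Z^2$, where $x$ and $x+v$ are neighbors if
\begin{equation}
v\in\{\pm e_1,\pm e_2,\pm e_3\},\qquad e_1=(1,0),\quad e_2=(0,1),\quad e_3=(1,1).
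\end{equation}
A \emph{dimer of type $i$} is a pair $\{x,x+e_i\}$. The three types are also called horizontal, vertical and diagonal. A \emph{configuration} is a set of disjoint dimers, and a set of sites is \emph{empty} if all its sites are vacant. Distances are measured in the maximum norm. We will use that the maps
\begin{equation}\label{eqSym}
(x_1,x_2)\mapsto(x_2,x_1),\qquad (x_1,x_2)\mapsto(-x_1,-x_2)
\end{equation}
are symmetries of the lattice.

A \emph{move} replaces one dimer $d$ by $d+v$, with $v$ one of the six vectors above, provided that the result is a configuration. If $v$ is parallel to $d$, the move is a \emph{glide} and needs one vacancy. Otherwise it is a \emph{swap} and needs two. We write $\omega\leftrightarrow\omega'$ if $\omega$ can be transformed into $\omega'$ by finitely many moves. Every move can be undone, so this is an equivalence relation. Sometimes one dimer is \emph{tagged}. In that case $\omega\leftrightarrow\omega'$ also requires that the tagged dimer of $\omega$ is carried to that of $\omega'$.

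A probability measure on configurations is a \emph{Gibbs measure with activity $z>0$} if the following holds for every finite set $\Lambda$. Given the dimers not contained in $\Lambda$, each admissible choice of the dimers contained in $\Lambda$ has probability proportional to $z^{\#\{\text{vacancies in }\Lambda\}}$. For $z=0$ we require that there are no vacancies and that these conditional distributions are uniform. Limits of the uniform measures on dimer coverings of even tori are of this kind.

\subsection{Finitely many vacancies}
For odd $L$, let $\Pb_L$ be the uniform measure on the configurations of the torus $(\Z/L\Z)^2$ with exactly one vacancy, which is the setting of~\cite{JBKSX08}. Denote by $\mathcal T$ the set of sites that the vacancy can reach by a sequence of moves.

\begin{thm}\label{ThmSingle}
There are constants $c,C>0$ such that, for all odd $L$ and all integers $1\leq s\leq L/10$,
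\begin{equation}
e^{-Cs}\leq \Pb_L(|\mathcal T|\geq s)\leq Ce^{-cs}.
\end{equation}
\end{thm}

A configuration on $\Z^2$ with finitely many vacancies is \emph{delocalized} if infinitely many sites can be made vacant by sequences of moves. As in~\cite{JBKSX08}, we create a cluster by removing adjacent dimers from a fully packed configuration $\omega$. Let $\omega^{(r)}$ be obtained by removing all dimers which meet $\{0,\ldots,r-1\}^2$.

\begin{thm}\label{ThmCluster}
There are constants $c,C>0$ such that, for every Gibbs measure $\mu$ with activity $0$ and every $r\geq 1$,
\begin{equation}
\mu\big(\omega^{(r)}\text{ is delocalized}\big)\geq 1-Ce^{-cr^4}.
\end{equation}
\end{thm}

\subsection{The model at positive density}
For $z>0$ the equilibrium measure is unique.
\begin{thm}[van den Berg~\cite{vdB99}; see also~\cite{HL72}]\label{ThmUnique}
For every $z>0$ there is exactly one Gibbs measure $\mu_z$ with activity $z$.
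\end{thm}
Consequently $\mu_z$ is translation invariant and has trivial tail $\sigma$-field. In particular it is ergodic under translations. Our next result says that the only obstruction to a finite rearrangement is the conservation of orientations.

\begin{thm}\label{ThmIrreducible}
Let $z>0$. For $\mu_z$-almost every $\omega$ the following holds. If $\omega'$ is a configuration obtained from $\omega$ by removing finitely many dimers and adding the same number of dimers of each type, then $\omega\leftrightarrow\omega'$. This remains true if any dimer of $\omega$ and any dimer of the same type of $\omega'$ are tagged.
\end{thm}

Now let every possible move occur at rate one. We start from the measure $\nu_z$, which is $\mu_z$ conditioned on the presence of the dimer $\{0,e_1\}$. We tag this dimer and denote by $X_t$ its displacement at time $t$. The other two types are equivalent by rotation.

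\begin{thm}\label{ThmDiffusion}
For every $z>0$ there is a positive definite matrix $D(z)$ such that $(\e X_{t/\e^2})_{t\geq 0}$ converges in law, as $\e\to0$, to a Brownian motion with covariance matrix $D(z)$. For all $t\geq 0$ and $u\in\R^2$,
\begin{equation}\label{eqMSD}
t\; u\cdot D(z)u\leq \E\big[(u\cdot X_t)^2\big]\leq 6\,t\; u\cdot u.
\end{equation}
Moreover, there are constants $c,K>0$ such that $u\cdot D(z)u\geq cz^K\,u\cdot u$ for $0<z\leq 1$.
\end{thm}

\begin{rem}
The exponent $K$ given by the proof is large and certainly not optimal. Theorem~\ref{ThmDiffusion} does not contradict the simulations of~\cite{JBKSX08}. It shows that the subdiffusive regime seen at positive density can only last for a finite time.
\end{rem}

\section{Proof of theorems}\label{SectProof}

\subsection{Proof of Theorem~\ref{ThmSingle}}
We need to modify a configuration locally without creating vacancies. A \emph{stack} is a finite set $U=U_0\cup\dots\cup U_{h+1}$, $h\geq 3$, with the following properties:
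\begin{itemize}
\item[(i)] $U_0,\ldots,U_{h+1}$ are contained in consecutive rows, listed from bottom to top;
\item[(ii)] $U_1,\ldots,U_h$ are intervals with ten consecutive columns in common;
\item[(iii)] every site of $U_0$ has a neighbor in $U_1$, and every site of $U_{h+1}$ has a neighbor in $U_h$.
\end{itemize}
We allow $U_0=\emptyset$ and $U_{h+1}=\emptyset$. The following elementary fact is proved in the Appendix; see~\cite{KR96} for other results on dimer coverings of subgraphs of the triangular lattice.

\begin{lem}\label{LemStack}
A stack with an even number of sites has a dimer covering which contains a horizontal dimer.
\end{lem}

\subsubsection*{Orbits}
The case $s=1$ is trivial, so let $2\leq s\leq L/10$. By translation invariance we may put the vacancy at the origin. If $x$ is covered by the dimer $\{x,x+v\}$, set
\begin{equation}
F(x)=x+2v.
\end{equation}
Thus a vacancy at $F(x)$ can jump to $x$. The \emph{orbit} of $x$ is the sequence $x,F(x),F(F(x)),\ldots$, stopped if it hits the vacancy. Let $T$ be the set of sites whose orbit ends at the vacancy, including the vacancy itself. This is the monomer tree of~\cite{JBKSX08}. Since $L$ is odd, some care is needed to compare it with $\mathcal T$.

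\begin{lem}\label{LemTree}
If $|T|<s$, then $\mathcal T\subset T$.
\end{lem}
\begin{proof}
In coordinates centered at the origin we have $T\subset 2\Z^2\cap[-2s,2s]^2$. We show by induction that, after any sequence of moves, the set of sites whose orbit ends at the current vacancy $o$ is still $T$. The next move must be the glide of a dimer $\{x,x+v\}$ with $x+2v=o$, so that $x\in T$. After it, the vacancy is at $x$ and the new map $F'$ satisfies
\begin{equation}
F'(o)=x,\qquad F'(x+v)=x+3v,\qquad F'(y)=F(y)\text{ for }y\notin\{o,x,x+v\}.
\end{equation}
The sites $x+v$ and $x+3v$ have an odd coordinate and $2s+3<L/2$, so they do not belong to $T$. Hence the $F'$-orbit of each site of $T$ ends at $x$, and $F'$ maps no site outside $T$ into $T$.
\end{proof}

Let $\ell\geq 16$ be a multiple of $4$, to be fixed below. Define the \emph{blocks}
\begin{equation}\label{eqBlocks}
B_k=\ell k+\{0,\ldots,\ell-1\}^2,\qquad k\in\Z^2,
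\end{equation}
and let $\widehat B_k$ be the union of the $5\times 5$ blocks centered at $B_k$. For the upper bound we may assume $s\geq 2\ell$, by increasing $C$. We will only use blocks which meet $[-2s,2s]^2$. The corresponding sets $\widehat B_k$ then lie in one square that does not wrap around the torus, and we regard them as subsets of $\Z^2$. We say that $B_k$ is \emph{crossed} if the orbit of some $x\in B_k$ reaches distance $\ell$ from $x$. This event depends only on the dimers contained in $\widehat B_k$.

\begin{lem}\label{LemCrossing}
There is an absolute constant $\theta<1$ with the following property. If $0\notin\widehat B_k$, then the conditional probability that $B_k$ is crossed, given the dimers not contained in $\widehat B_k$, is at most $4\ell^2\theta^{\ell/4-1}$.
\end{lem}
\begin{proof}
Denote by $\Pb$ the conditional measure, which is uniform. Fix $x=(x_1,x_2)\in B_k$. For $1\leq j\leq \ell/4$, let $A_j$ be the event that the orbit of $x$ reaches the row $x_2+4j$, and that all sites visited before the first arrival in this row are at distance less than $\ell$ from $x$. Each step changes the row by $0$ or $\pm2$, so $A_{j+1}\subset A_j$. We claim that
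\begin{equation}\label{eqRecursion}
\Pb(A_{j+1})\leq N\,\Pb(A_j\setminus A_{j+1})
\end{equation}
for an absolute constant $N$. This gives $\Pb(A_{\ell/4})\leq\theta^{\ell/4-1}$ with $\theta=N/(N+1)$. By \eqref{eqSym} the same argument applies to the other three directions, and the lemma follows by summing over $x$.

Take a configuration in $A_{j+1}$ and let $y$ be the first site of the orbit in the row $x_2+4j$. For the rest of the proof we use coordinates with $y=(0,0)$. Let $U$ be the union of the dimers which meet $[-12,12]\times[0,4]$. The earlier sites of the orbit lie in the rows $\leq -2$, so their dimers are disjoint from $U$. We cover $U$ in a new way, starting with the three dimers
\begin{equation}\label{eqTrap}
\{(0,0),(0,1)\},\qquad \{(0,2),(1,2)\},\qquad \{(2,2),(1,1)\}.
\end{equation}
Divide the remaining sites $(a,b)$ of $U$ into a left part, where $2a-b<0$, and a right part, where $2a-b\geq 0$. In each of the rows $0,\ldots,4$ the two parts are intervals, containing the columns $-12,\ldots,-1$ and $3,\ldots,12$ respectively. A site of $U$ in row $-1$ or $5$ is in the same part as its former partner, except possibly for $(-1,-1)$, $(0,-1)$ and $(2,5)$. These have the neighbors $(-1,0)$, $(1,0)$ and $(1,4)$, respectively, in their own part. Hence both parts are stacks. Their total size is even. If both are odd, we transfer the site $(1,3)$ from the left part to the right part, which gives two even stacks. We cover them by Lemma~\ref{LemStack}.

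Only dimers contained in $\widehat B_k$ have been changed. The orbit of $x$ is the same up to $y$, and then it runs forever through $(0,0)$, $(0,2)$, $(2,2)$. Thus the new configuration is in $A_j\setminus A_{j+1}$. It determines $y$, and it differs from the old one only within distance $13$ of $y$. Therefore it has a bounded number of preimages, which proves \eqref{eqRecursion}.
\end{proof}

\subsubsection*{End of the proof of Theorem~\ref{ThmSingle}}
Fix $\ell$ so large that $\e=4\ell^2\theta^{\ell/4-1}\leq 128^{-25}$. If $|\mathcal T|\geq s$, then $|T|\geq s$ by Lemma~\ref{LemTree}. Choose $s$ sites of $T$ with the shortest orbits. They lie in $[-2s,2s]^2$ and meet at least $n=\lceil s/\ell^2\rceil$ blocks. These blocks include $B_0$ and form a $*$-connected set, meaning that contacts at corners count as connections. Each of them with $0\notin\widehat B_k$ is crossed.

There are at most $64^n$ $*$-connected sets of $n$ blocks containing $B_0$. Each such set contains at least $n/25-1$ blocks whose enlargements $\widehat B_k$ are disjoint and avoid the origin. Applying Lemma~\ref{LemCrossing} to them one after the other, we get
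\begin{equation}
\Pb_L(|\mathcal T|\geq s)\leq 64^n\e^{n/25-1}\leq \e^{-1}2^{-s/\ell^2}.
\end{equation}

For the lower bound set $m=\max(s,4)$, so that $2m+4\leq L$. Given any configuration, remove the dimers which meet $[-1,2m]\times[-3,3]$, and cover $[1,2m]\times\{0\}$ by $m$ horizontal dimers. The sites to be covered again, that is, the vacant ones other than the origin, are even in number. Those in the rows $\geq 1$, together with $(-2,0)$ if it is vacant, form a stack. So do those in the rows $\leq -1$, together with $(2m+1,0)$ if it is vacant. The only site left is $(-1,0)$. Hence exactly one of the two stacks is odd, and we add $(-1,0)$ to that one. By Lemma~\ref{LemStack} we obtain a configuration whose only vacancy is the origin, and this vacancy can jump $m$ times to the right. We have changed $O(s)$ sites in a fixed region, so the map is at most $e^{Cs}$-to-one. This gives the lower bound.

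\subsection{Sorting the dimers in a rectangle}
For a rectangle $V\subset\Z^2$, let $\len(V)$ be the number of sites on its longer side, and let $V^+$ be the set of sites at distance at most one from $V$. We call a rectangle $W$ \emph{accessible} for a configuration if there are rectangles $V_0\subset V_1\subset\dots\subset V_n=W$ such that
\begin{itemize}
\item[(a)] $V_0$ is empty;
\item[(b)] $V_{j+1}$ is obtained from $V_j$ by adding one row or one column;
\item[(c)] each $V_j$ contains at least $26\,\len(V_j)$ vacancies.
\end{itemize}
In particular, $W$ is accessible if it contains an empty rectangle with at least $26\,\len(W)$ sites.

\begin{prop}\label{PropSorting}
Let $W$ be accessible for both $\omega$ and $\omega'$. Assume that the dimers not meeting $W$ are the same in $\omega$ and $\omega'$, and that for each type the number of dimers meeting $W$ is the same. Then $\omega\leftrightarrow\omega'$, by moves that take place inside $W^+$ and leave the dimers of $\omega$ not meeting $W$ untouched. The same holds if in each of $\omega$ and $\omega'$ a dimer meeting $W$ is tagged, the two tagged dimers being of the same type.
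\end{prop}

\begin{proof}
We bring both configurations into the same normal form. We distinguish four \emph{kinds} of dimers: the untagged dimers of each of the three types, and the tagged dimer.

Let $V=[a,b]\times[c,d]$ be one of the rectangles $V_j$, with $p$ columns and $q$ rows. By (a) and (c) we have $p,q\geq 26$. The \emph{frame} of $V$ consists of the two outermost rows or columns on each side. A \emph{lane} is a set $[a+2,b-2]\times\{2i,2i+1\}$ contained in $V$ and disjoint from the frame. There are at least $(q-6)/2$ lanes, each with $p-4$ columns. A configuration is \emph{$V$-sorted} if every dimer meeting $V$ is contained in a lane, and each lane contains at most $p-6$ dimers, all of one kind. A lane with $p-6$ dimers is \emph{full}.

\emph{Step 1: Transfers between lanes.} In a $V$-sorted configuration the frame is empty. It is the union of four bands of width two which overlap in the corners, so a single dimer can travel around it by translations $\pm e_1,\pm e_2$. A rightmost dimer of a lane can be translated horizontally into the frame. Conversely, suppose that a lane contains $t<p-6$ dimers, all of the same kind as a dimer in the frame. We push them to the left end of the lane, starting with the leftmost. If they are vertical or diagonal, they then occupy at most $t+1$ columns. If they are horizontal, they occupy at most $t$ columns in one of the two rows. In either case the new dimer can enter from the right.

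Whenever two lanes of the same kind are neither empty nor full, we transfer dimers from one to the other until one of them is empty or full. We call this \emph{consolidation}. Afterwards at most four lanes are neither empty nor full. If no lane is empty, the number $N$ of dimers in the lanes therefore satisfies $2N\geq(q-14)(p-6)$. Since
\begin{equation}
(p+3)(q+3)-(q-14)(p-6)=17p+9q-75<26\,\len(V),
\end{equation}
consolidation produces an empty lane as long as
\begin{equation}\label{eqCapacity}
2N\leq (p+3)(q+3)-26\,\len(V).
\end{equation}

\emph{Step 2: Enlarging the rectangle.} The initial configuration is $V_0$-sorted. We show by induction that it can be made $V_j$-sorted by moving only dimers which initially meet $V_j$. Assume that this has been done for $V=V_j$. Until the next stage is completed, the lanes will contain only dimers which initially meet $V_{j+1}$. These were contained in $V_{j+1}^+$, which has at most $(p+3)(q+3)$ sites. Hence \eqref{eqCapacity} holds throughout, by (c). Thus it is enough to bring the dimers meeting $V_{j+1}\setminus V_j$ into the frame of $V$ one at a time: before each of them we consolidate, and then we put it into an empty lane.

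Bringing a dimer into the frame uses only that the frame is empty. By \eqref{eqSym} we may therefore assume that $V_{j+1}\setminus V_j=[a,b]\times\{d+1\}$. The dimers which meet this row do not meet $V$. The following table lists all possibilities, together with successive translations that bring the dimer into $[a,b]\times\{d-1,d\}$.
\begin{center}
\begin{tabular}{lll}
Dimer & Range & Translations\\
\hline
$\{(x,d+1),(x+1,d+1)\}$ & $a\leq x\leq b-1$ & $-e_2$\\
$\{(x,d+1),(x,d+2)\}$ & $a\leq x\leq b$ & $-e_2,\ -e_2$\\
$\{(x,d+1),(x+1,d+2)\}$ & $a+1\leq x\leq b$ & $-e_3,\ -e_2$\\
$\{(b,d+1),(b+1,d+1)\}$ & & $-e_3$\\
\hline
$\{(a-1,d+1),(a,d+1)\}$ & & $e_1,\ -e_2$\\
$\{(a-1,d),(a,d+1)\}$ & & $e_1,\ -e_2$\\
$\{(a,d+1),(a+1,d+2)\}$ & & $-e_2,\ -e_2$
\end{tabular}
\end{center}
In the first four cases all newly covered sites belong to the frame. At most one of the last three dimers is present, and we treat it last. It needs in addition the site $(a+1,d+1)$, which is vacant by then. The lanes of $V_j$ are contained in lanes of $V_{j+1}$, so the result is $V_{j+1}$-sorted.

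\emph{Step 3: The normal form.} Once the configuration is $W$-sorted, we consolidate again. For each kind, the number of full lanes and the content of the partially filled lane are now determined by the total number of dimers of that kind. By \eqref{eqCapacity} there is an empty lane. The content of any lane can be transferred to an empty one, so we can permute the contents of the lanes arbitrarily. Transferring each content once more to an empty lane and back, we can also arrange that it is packed to the left, with horizontal dimers placed alternately in the lower and the upper row. In this way $\omega$ and $\omega'$ are brought to the same configuration. All moves took place inside $W^+$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmCluster}}\label{SectCluster}
The idea is to pass a hole from one block to the next, restoring the original configuration behind it so that no vacancy is lost. Since orientations are conserved, the blocks have to contain enough dimers of each type. We use the blocks \eqref{eqBlocks} with a new value of $\ell$, and we call a block \emph{good} if it contains at least $65\ell$ dimers of each type.

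\begin{lem}\label{LemGood}
For every $z_0\geq1$ there are $\delta>0$ and $\ell_0$ such that the following holds for all $\ell\geq\ell_0$ and all Gibbs measures with activity $z\in[0,z_0]$. Given the dimers not contained in $B_k$, the block $B_k$ is good with probability at least $1-e^{-\delta\ell^2}$.
\end{lem}
\begin{proof}
Let $R$ be a rectangle with ten columns and three rows, let $\Lambda=(R^+)^+$, and condition on the dimers not contained in $\Lambda$. Consider a configuration of maximal conditional probability. If $R$ contains no vacancy, the union of the dimers meeting $R$ is an even stack, and we cover it again by Lemma~\ref{LemStack}. If $x\in R$ is vacant, we remove the dimer covering $x+e_1$, if there is one, and add $\{x,x+e_1\}$. In both cases we obtain a horizontal dimer in $\Lambda$, and the weight is multiplied by at least $z_0^{-2}$. The number of configurations in $\Lambda$ is bounded. Hence $\Lambda$ contains a horizontal dimer with conditional probability at least $\alpha$, for some $\alpha=\alpha(z_0)>0$.

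The lattice symmetry $(x_1,x_2)\mapsto(x_1-x_2,x_1)$ permutes the types cyclically, so the same holds for the other two types with rotated copies of $\Lambda$. For large $\ell$, a block contains at least $c\ell^2$ disjoint translates of each of these three sets. The number of its dimers of a given type therefore dominates a binomial variable with $\lfloor c\ell^2\rfloor$ trials and success probability $\alpha$. The claim follows from Hoeffding's inequality.
\end{proof}

Whether the other blocks are good is determined by the dimers not contained in $B_k$. Therefore any $n$ given blocks are all bad, that is, not good, with probability at most $e^{-\delta\ell^2 n}$.

Fix a vector $m=(m_1,m_2,m_3)$ of integers with
\begin{equation}\label{eqDeficit}
0\leq m_i\leq 65\ell,\qquad m_1+m_2+m_3\geq 32\ell .
\end{equation}
If $B_k$ is good for $\omega$, we define a configuration $\Phi_k(\omega)$ as follows. Remove all dimers which meet $B_k$, say $n_i$ of type $i$. Then put $n_i-m_i$ dimers of type $i$ back into $B_k$, in the order $i=1,2,3$. We fill pairs of rows from the bottom to the top, each from the left with at most $\ell-1$ dimers, and we start a new pair only when the current one is filled or the type changes. Since $2(n_1+n_2+n_3)\leq(\ell+2)^2$, the number of rows used is at most
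\begin{equation}
\frac{(\ell+2)^2-64\ell}{\ell-1}+6\leq \ell-52 .
\end{equation}
Thus in $\Phi_k(\omega)$ the block $B_k$ contains an empty rectangle with $52\ell$ sites.

\begin{lem}\label{LemStep}
If $B_k$ and $B_{k'}$ are good for $\omega$ and have a side in common, then $\Phi_k(\omega)\leftrightarrow\Phi_{k'}(\omega)$.
\end{lem}
\begin{proof}
The rectangle $W=B_k\cup B_{k'}$ has $\len(W)=2\ell$, so it is accessible for both configurations. In both, the dimers not meeting $W$ are those of $\omega$, and the number of dimers of type $i$ meeting $W$ is smaller by $m_i$ than in $\omega$. Hence Proposition~\ref{PropSorting} applies.
\end{proof}

\subsubsection*{End of the proof of Theorem~\ref{ThmCluster}}
We may assume that $r$ is large. Set $\ell=\lfloor r^2/64\rfloor$ and let $m_i$ be the number of dimers of type $i$ removed to obtain $\omega^{(r)}$. Then
\begin{equation}
32\ell\leq r^2/2\leq m_1+m_2+m_3\leq r^2\leq 65\ell,
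\end{equation}
so \eqref{eqDeficit} holds. In $\omega^{(r)}$ the block $B_0$ contains an empty square with $r^2\geq 64\ell$ sites. If $B_0$ is good, then $\omega^{(r)}\leftrightarrow\Phi_0(\omega)$ by Proposition~\ref{PropSorting} with $W=B_0$. By Lemma~\ref{LemStep}, $\omega^{(r)}$ is therefore delocalized whenever there is an infinite nearest neighbor path of distinct good blocks starting at $B_0$.

Otherwise $B_0$ is bad or is surrounded by a $*$-connected circuit of bad blocks. There are at most $n8^n$ such circuits of length $n$, so this has probability at most
\begin{equation}
e^{-\delta\ell^2}+\sum_{n\geq 4}n8^ne^{-\delta\ell^2n}\leq Ce^{-cr^4}.
\end{equation}

\subsection{Proof of Theorem~\ref{ThmIrreducible}}
Let $Q_n(x)=x+[-n,n]^2$. Under $\mu_z$ a site is vacant with positive probability. By the ergodic theorem we can choose $r\geq 12$ such that, with positive probability, $Q_n(0)$ contains at least $60n$ vacancies for every $n\geq r$. Call $x$ a \emph{seed} if $Q_r(x)$ is empty and $Q_n(x)$ contains at least $60n$ vacancies for every $n\geq r$. Removing the dimers which meet $Q_r(0)$ only creates vacancies, and by the Gibbs property it maps events of positive probability to events of positive probability. Hence the origin is a seed with positive probability. By ergodicity, almost every $\omega$ has infinitely many seeds.

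Fix such an $\omega$ and let $\omega'$ be as in the theorem. Let $S$ be the finite set of sites covered by the removed, the added and the tagged dimers. Choose a seed $x$ at distance larger than $\max(r,|S|)$ from $S$. Then, in both $\omega$ and $\omega'$, the square $Q_r(x)$ is empty and $Q_n(x)$ contains at least $59n$ vacancies for every $n\geq r$. We pass from $Q_n(x)$ to $Q_{n+1}(x)$ by adding the four sides one at a time. The rectangles $V$ obtained in this way satisfy
\begin{equation}
26\,\len(V)\leq 26(2n+3)\leq 59n .
\end{equation}
Thus every $Q_n(x)$ with $n\geq r$ is accessible for both configurations. We take $n$ so large that $S\subset Q_n(x)$ and apply Proposition~\ref{PropSorting}.

\subsection{Proof of Theorem~\ref{ThmDiffusion}}
We write $\mu=\mu_z$ and $\nu=\nu_z$. By the Gibbs property, if a fixed finite family of dimers is replaced by another one with $n$ fewer dimers, then the $\mu$-measure of any set of configurations on which this is possible gets multiplied by $z^{2n}$.

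Let $\Omega$ be the set of configurations containing the tagged dimer $\{0,e_1\}$. The configuration seen from the tagged dimer is a Markov process on $\Omega$, called the \emph{environment process}. Its transitions $\sigma$ are indexed by a dimer and a translation vector $v$, and $\sigma$ is defined on the set $\Omega_\sigma$ where this move is possible. If the dimer is the tagged one, then $\sigma$ includes the shift of the whole configuration by $-v$, and we set $\Delta_\sigma=v$. Otherwise $\Delta_\sigma=0$. The generator is
\begin{equation}
\mathcal Lf(\eta)=\sum_{\sigma:\,\eta\in\Omega_\sigma}\big(f(\sigma\eta)-f(\eta)\big).
\end{equation}
It is the sum of a finite range generator with bounded rates and a bounded operator, so the local functions form a core; see~\cite[Chapter~I]{Lig85}. Each $\sigma$ preserves $\nu$, and its inverse is a transition with the opposite displacement. Hence $\nu$ is reversible, and $X_t$ is antisymmetric under time reversal. For $u\in\R^2$ and a local function $f$ define
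\begin{equation}
\mathcal Q_u(f)=\sum_\sigma\int_{\Omega_\sigma}\big(u\cdot\Delta_\sigma+f(\sigma\eta)-f(\eta)\big)^2\,\nu(d\eta).
\end{equation}
In this setting the general theory of reversible Markov processes gives the following.

\begin{thm}[\cite{KV86,DFGW89}; see~\cite{Spo90} for the variational form]\label{ThmKV}
Assume that the environment process is ergodic under $\nu$. Then $(\e X_{t/\e^2})_{t\geq0}$ converges in law to a Brownian motion whose covariance matrix $D$ is given by
\begin{equation}
u\cdot Du=\inf_{f\text{ local}}\mathcal Q_u(f).
\end{equation}
Moreover $t\;u\cdot Du\leq\E[(u\cdot X_t)^2]\leq t\,\mathcal Q_u(0)$ for all $t\geq0$.
\end{thm}

Since $\mathcal Q_u(0)\leq 2\big(u_1^2+u_2^2+(u_1+u_2)^2\big)\leq 6\,u\cdot u$, it remains to prove ergodicity and to bound $\mathcal Q_u(f)$ from below.

\subsubsection*{Ergodicity of the environment process}
Let $A\subset\Omega$ be invariant. Its indicator has zero Dirichlet form, so almost surely $\Id_A$ is unchanged by every finite sequence of transitions. For a dimer $d$, let $E_d$ be the event that both its sites are vacant. On this event write $\eta\cup d$ for $\eta$ with $d$ added, and set
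\begin{equation}
G=\{\eta\in E_d:\ \Id_A(\eta\cup d)\neq\Id_A(\eta)\}.
\end{equation}
Choose a local event $A'$ with $\nu(A\triangle A')\leq\e$, and let $d'$ be a translate of $d$ on which $A'$ does not depend. By Theorem~\ref{ThmIrreducible}, $\Id_A(\eta\cup d)=\Id_A(\eta\cup d')$ almost surely on $E_d\cap E_{d'}$. Also $\Id_{A'}(\eta\cup d')=\Id_{A'}(\eta)$. Thus, almost surely on $G\cap E_{d'}$, one of $\eta$ and $\eta\cup d'$ belongs to $A\triangle A'$. Therefore
\begin{equation}
\nu(G\cap E_{d'})\leq(1+z^2)\e .
\end{equation}
As $d'$ goes to infinity, the left side converges to $\nu(G)\mu(E_d)$ by tail triviality. Since $\mu(E_d)>0$ and $\e$ is arbitrary, $\nu(G)=0$. So $\Id_A$ is almost surely unchanged when finitely many untagged dimers are removed. It follows that $A$ coincides almost surely with a tail event, and $\nu(A)\in\{0,1\}$.

\subsubsection*{Comparison with a walk on the good blocks}
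Let $z_0=\max(z,1)$ and fix $\ell\geq \ell_0$ in Lemma~\ref{LemGood} such that $e^{-\delta\ell^2}\leq 2^{-10}$. Note that $\ell$ is the same for all $z\leq1$. We use the configurations $\Phi_k(\omega)$ of Section~\ref{SectCluster} with $m=(32\ell,0,0)$. The first dimer put back into a good block $B_k$ is $\{\ell k,\ell k+e_1\}$, and we tag it. Lemma~\ref{LemStep} holds with these tags, by the same proof. Seen from its tagged dimer, $\Phi_k(\omega)$ is the element $\Phi_0(\omega-\ell k)$ of $\Omega$, where $\omega-\ell k$ is the translate of $\omega$ by $-\ell k$.

Given a local function $f$, define for the good blocks
\begin{equation}
H(k)=\ell\, u\cdot k+f\big(\Phi_0(\omega-\ell k)\big),
\end{equation}
and set
\begin{equation}
\mathcal E=\sum_{k\in\{e_1,e_2\}}\int\Id_{\{B_0\text{ and }B_k\text{ good}\}}\big(H(k)-H(0)\big)^2\,\mu(d\omega).
\end{equation}

\begin{lem}\label{LemComparison}
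There is a constant $C_\ell$, depending only on $\ell$, such that $\mathcal E\leq C_\ell\, z^{-64\ell}\mathcal Q_u(f)$.
\end{lem}
\begin{proof}
Fix $k\in\{e_1,e_2\}$ and let $W=B_0\cup B_k$. Partition the event that both blocks are good according to the set of dimers of $\omega$ which meet $W^+$. The number of parts depends only on $\ell$. By Proposition~\ref{PropSorting}, on each part one fixed sequence of moves leads from $\Phi_0(\omega)$ to $\Phi_k(\omega)$. Let $\sigma_1,\ldots,\sigma_N$ be the corresponding transitions, and let $\eta_j(\omega)\in\Omega_{\sigma_j}$ be the state just before the $j$th one. The tagged dimer is displaced by $\ell k$ in total, so
\begin{equation}
H(k)-H(0)=\sum_{j=1}^N\big(u\cdot\Delta_{\sigma_j}+f(\sigma_j\eta_j)-f(\eta_j)\big).
\end{equation}
On the given part, the map $\omega\mapsto\eta_j(\omega)$ replaces a fixed finite family of dimers by another one with $32\ell$ fewer dimers, and then applies a fixed translation. Thus it is injective and multiplies the measure $\mu$ by $z^{64\ell}$. Moreover $\mu\leq\nu$ on $\Omega$. Hence the integral over this part of the square of each summand is at most $z^{-64\ell}\mathcal Q_u(f)$. The claim follows from the Cauchy--Schwarz inequality and summation over the parts.
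\end{proof}

The last ingredient is the classical lower bound on the conductance of a dense percolation cluster by means of disjoint crossings; see~\cite[Chapter~11]{Kes82}.

\begin{lem}\label{LemConductance}
We have $\mathcal E\geq \ell^2\max(u_1^2,u_2^2)/9$.
\end{lem}
\begin{proof}
Assume $|u_1|\geq|u_2|$; in the other case exchange the two directions. Consider the blocks with $k\in\{1,\ldots,3n\}\times\{1,\ldots,n\}$. Suppose that there are fewer than $n/2$ disjoint nearest neighbor paths of good blocks from the left side to the right side. By Menger's theorem and planar duality, there is then a self-avoiding $*$-connected path from the top to the bottom with fewer than $n/2$ good blocks. More than half of its first $n$ blocks are bad. This has probability at most $3n\,8^n2^n2^{-5n}$, which tends to zero.

In the opposite case we have at least $n/2$ disjoint crossings, with at most $3n^2$ steps in total. Along each of them, $H$ changes in absolute value by at least
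\begin{equation}
a_n=\max\big(2n\ell|u_1|-2\|f\|_\infty,\,0\big).
\end{equation}
By the Cauchy--Schwarz inequality, the squared increments of $H$ over all these steps add up to at least $(na_n/2)^2/(3n^2)=a_n^2/12$. On the other hand, by translation invariance, the expected sum of the squared increments over all adjacent pairs of good blocks in the box is at most $3n^2\mathcal E$. Letting $n\to\infty$ gives the claim.
\end{proof}

\subsubsection*{End of the proof of Theorem~\ref{ThmDiffusion}}
The environment process is ergodic, so Theorem~\ref{ThmKV} gives the convergence to Brownian motion and \eqref{eqMSD}. By Lemmas~\ref{LemComparison} and~\ref{LemConductance},
\begin{equation}
u\cdot D(z)u=\inf_{f\text{ local}}\mathcal Q_u(f)\geq \frac{\ell^2}{18\,C_\ell}\,z^{64\ell}\;u\cdot u .
\end{equation}
Hence $D(z)$ is positive definite. For $z\leq 1$ the value of $\ell$ does not depend on $z$, which gives the last statement with $K=64\ell$.

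\appendix

\section{Dimer coverings of stacks}
Here we prove Lemma~\ref{LemStack}. Label the ten common columns by $0,\ldots,9$. We call the columns $0,\ldots,4$ the left half and $5,\ldots,9$ the right half, and we call the three middle columns of a half its \emph{port}. The two upper neighbors of $(x,y)$ are $(x,y+1)$ and $(x+1,y+1)$, and the two lower ones are $(x-1,y-1)$ and $(x,y-1)$. For a site in a port, all four lie in the same half as the site itself.

\emph{The two bottom rows.} Order $P=U_0\cup U_1$ by the value of $2x-y$. Two distinct sites of these rows are neighbors exactly when their values differ by at most two. Since $U_1$ is an interval and (iii) holds, $P$ is a path in this order. If $|P|$ is even, it has a dimer covering. Let $|P|$ be odd, and let $w_-,w,w_+$ be the three sites of $U_1$ in a given port. If $w$ is next to $w_-$ or to $w_+$ in the order, then one of these two consecutive sites has an even number of predecessors, and removing it leaves two even paths. Otherwise the predecessor and the successor of $w$ are both in $U_0$ and are neighbors, so removing $w$ leaves one even path. Thus, for either choice of the port, $P$ can be covered except for one site of $U_1$ in that port. The same holds for $P'=U_h\cup U_{h+1}$, with the exceptional site in $U_h$.

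\emph{The rows in between.} We treat $j=2,\ldots,h-1$ in turn. Assume that $U_0\cup\dots\cup U_{j-1}$ is covered, except possibly for one site of $U_{j-1}$ in a port. If there is such a site and it is in the left port, we match it to the upper neighbor which has an even number of sites of $U_j$ on its left, and we cover those sites horizontally. For the right port we exchange left and right. In all cases the uncovered part $J$ of $U_j$ is an interval which contains an entire half. If $|J|$ is even, we cover $J$ horizontally. If $|J|$ is odd and $j<h-1$, we choose a site in the port of this half which splits $J$ into two even intervals. We cover these intervals horizontally and continue with the next row.

\emph{The two top rows.} For $j=h-1$, the sizes of $J$ and $P'$ have the same parity, because $|U|$ is even. If they are even, we cover the two sets separately. If they are odd, we cover $P'$ except for a site in the port of a half contained in $J$. One of the two lower neighbors of this site splits $J$ into two even intervals. We match the site to this neighbor and cover the intervals horizontally.

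In this covering at most two of the at least ten sites of $U_2$ are matched to other rows, so there is a horizontal dimer.

\begin{thebibliography}{99}

\bibitem{vdB99}
J.~van den Berg, \emph{On the absence of phase transition in the monomer-dimer model}, in: Perplexing Problems in Probability, Birkh\"auser, 1999, 185--195.

\bibitem{BT18}
O.~Blondel and C.~Toninelli, \emph{Kinetically constrained lattice gases: tagged particle diffusion}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{54} (2018), 2335--2348.

\bibitem{BBGJ07}
J.~Bouttier, M.~Bowick, E.~Guitter and M.~Jeng, \emph{Vacancy localization in the square dimer model}, Phys. Rev. E \textbf{76} (2007), 041140; arXiv:0706.1016.

\bibitem{DFGW89}
A.~De Masi, P.A.~Ferrari, S.~Goldstein and W.D.~Wick, \emph{An invariance principle for reversible Markov processes. Applications to random motions in random environments}, J. Stat. Phys. \textbf{55} (1989), 787--855.

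\bibitem{FMS02}
P.~Fendley, R.~Moessner and S.L.~Sondhi, \emph{Classical dimers on the triangular lattice}, Phys. Rev. B \textbf{66} (2002), 214513.

\bibitem{HL72}
O.J.~Heilmann and E.H.~Lieb, \emph{Theory of monomer-dimer systems}, Comm. Math. Phys. \textbf{25} (1972), 190--232.

\bibitem{JBKSX08}
M.~Jeng, M.J.~Bowick, W.~Krauth, J.~Schwarz and X.~Xing, \emph{Vacancy diffusion in the triangular lattice dimer model}, Phys. Rev. E \textbf{78} (2008), 021112; arXiv:0801.4718.

\bibitem{KR96}
C.~Kenyon and E.~R\'emila, \emph{Perfect matchings in the triangular lattice}, Discrete Math. \textbf{152} (1996), 191--210.

\bibitem{Kes82}
H.~Kesten, \emph{Percolation Theory for Mathematicians}, Birkh\"auser, 1982.

\bibitem{KV86}
C.~Kipnis and S.R.S.~Varadhan, \emph{Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions}, Comm. Math. Phys. \textbf{104} (1986), 1--19.

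\bibitem{KA93}
W.~Kob and H.C.~Andersen, \emph{Kinetic lattice-gas model of cage effects in high-density liquids and a test of mode-coupling theory of the ideal-glass transition}, Phys. Rev. E \textbf{48} (1993), 4364--4377.

\bibitem{Lig85}
T.M.~Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{PPR08}
V.S.~Poghosyan, V.B.~Priezzhev and P.~Ruelle, \emph{Jamming probabilities for a vacancy in the dimer model}, Phys. Rev. E \textbf{77} (2008), 041130; arXiv:0801.4265.

\bibitem{Spo90}
H.~Spohn, \emph{Tracer diffusion in lattice gases}, J. Stat. Phys. \textbf{59} (1990), 1227--1239.

\bibitem{TBF05}
C.~Toninelli, G.~Biroli and D.S.~Fisher, \emph{Cooperative behavior of kinetically constrained lattice gas models of glassy dynamics}, J. Stat. Phys. \textbf{120} (2005), 167--238.

\end{thebibliography}

\end{document}
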